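\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\Teich}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\tX}{\widetilde X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Admissible trees and holonomy fibers]{Admissible trees and the boundary fibers of the holonomy map}
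\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Morgan--Shalen limits of holonomy representations of complex projective structures in the direction of a quadratic differential $q$. On every compact Riemann surface of genus at least two, we find all limiting lengths of every curve. The limit is unique exactly when $q$ has neither a multiple zero nor a horizontal saddle connection. This extends a theorem of Cao and Tan and corrects a uniqueness statement of Dumas. We then prove that every limiting tree satisfies an explicit branching condition. On a residual set of surfaces, this condition characterizes the limits in all directions. On every surface, it characterizes them outside a set of directions of real codimension two. On almost every surface, it is insufficient in a dense set of directions.
\end{abstract}

\maketitle
\tableofcontents

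\section{Introduction}

Gallo, Kapovich, and Marden proposed studying the points at infinity of the set of holonomies of projective structures on a fixed Riemann surface \cite[Section~12.4]{GKM00}. Dumas showed that a limit in the direction of a quadratic differential $q$ is obtained by folding the dual tree of $q$ \cite[Theorem~A]{Dum17}. Cao and Tan recently showed that folding does take place when $q$ has a multiple zero, and that it never produces an abelian length function \cite{CT26}. We determine exactly when folding takes place and, on a generic surface, exactly which folds occur.

\subsection{Main results}

Let $\Teich$ be the Teichm\"uller space of a closed surface of genus $g\ge2$ with fundamental group $\Gamma$. Let $\X$ be the $\SL_2(\C)$ character variety and $\partial\X$ its Morgan--Shalen boundary. For $X\in\Teich$, the Schwarzian derivative parametrizes projective structures by the space $Q(X)$ of holomorphic quadratic differentials, and holonomy gives a map $\Hol_X:Q(X)\to\X$. We write $\ell_\rho$ for the translation length function of a representation $\rho$ on $\mathbb H^3$. Throughout, $q\in Q(X)$ is nonzero.

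\begin{definition}
Consider all sequences $\varphi_j\in Q(X)$ and $t_j\to\infty$ with $2\varphi_j/t_j^2\to q$. The \emph{fiber} $\LL_X(q)\subset\partial\X$ is the set of limits of $\Hol_X(\varphi_j)$. The \emph{normalized fiber} $\Lambda_X(q)$ is the set of pointwise limits of $\ell_{\Hol_X(\varphi_j)}/t_j$.
\end{definition}

Projectivization is a bijection $\Lambda_X(q)\to\LL_X(q)$; see Section~\ref{sec:scalar}. A \emph{transversal} is a smooth path that avoids the zeros of $q$ and is nowhere horizontal. An element $\gamma\in\Gamma$ is \emph{$q$-transverse} if it is freely homotopic to a closed transversal. The \emph{height} $h_q(\gamma)$ is the integral of $|\im\sqrt q|$ over a flat geodesic representing $\gamma$. It is the translation length of $\gamma$ on the dual tree $T_q$.

\begin{theorem}\label{thm:range}
For all $X$, $q$, and $\gamma\in\Gamma$,
\[
\{\ell(\gamma):\ell\in\Lambda_X(q)\}=
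\begin{cases}
\{h_q(\gamma)\},&\text{if $\gamma$ is $q$-transverse},\\
[0,h_q(\gamma)],&\text{otherwise}.
\end{cases}
\]
\end{theorem}

Cao and Tan obtained the full interval for one specially chosen curve, assuming that $q$ has a multiple zero \cite[Theorem~1.2]{CT26}.

\begin{corollary}\label{cor:dichotomy}
If $q$ has only simple zeros and no horizontal saddle connection, then $\LL_X(q)=\{[h_q]\}$. In every other case, $|\LL_X(q)|=2^{\aleph_0}$.
\end{corollary}

This contradicts the assertion in \cite[Theorem~B]{Dum17}, quoted in the first case of \cite[Corollary~1.3]{CT26}, that simple zeros alone force uniqueness. Two simple zeros joined by a horizontal saddle connection give a single vertex of $T_q$, and folding can occur there. Remark~\ref{rem:hadamard} gives a short independent check. Uniqueness holds in almost every direction, but it fails in a dense set of directions.

We next describe the whole fiber. Trees are complete real trees with an isometric $\Gamma$-action. A \emph{direction} at $v\in T$ is a component of $T\setminus\{v\}$.

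\begin{definition}
A continuous equivariant map $u:\tX\to T$ is \emph{$q$-straight} if, near each regular point, $u=\lambda\circ\im\zeta$, where $q=d\zeta^2$ and $\lambda$ embeds an interval isometrically. The \emph{color} of a vertical prong at a zero $p$ is the direction at $u(p)$ into which it is mapped. The map $u$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] At least three colors occur at each zero.
\item[(A2)] For each holomorphic one-form $\omega$ on $X$ with $\omega^2=q$, some zero has two upward prongs of different colors. A prong is \emph{upward} if $\im\omega$ is positive on its outward tangent.
\end{enumerate}
Let $\A_X(q)$ be the set of points of $\partial\X$ represented by a tree that receives an admissible $q$-straight map.
\end{definition}

These straight maps are those of Dumas, composed with $\tX\to T_q$. Condition (A2) is empty unless $q$ is a square, in which case it applies to both $\omega$ and $-\omega$. Consecutive prongs always have different colors, so both conditions are automatic when all zeros are simple.

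\begin{theorem}\label{thm:moving}
Let $\rho_j:\Gamma\to\SL_2(\C)$ converge to $[\ell]\in\partial\X$. For all $X$ and $q$, the following are equivalent.
\begin{enumerate}
\item[(i)] $[\ell]\in\A_X(q)$.
\item[(ii)] For large $j$, the representation $\rho_j$ equals $\Hol_{X_j}(\varphi_j)$ up to signs, where $X_j\to X$ and $2\varphi_j/t_j^2\to q$ for some $t_j\to\infty$.
\end{enumerate}
In particular, $\LL_X(q)\subset\A_X(q)$.
\end{theorem}

The target of an admissible map has no invariant end or line (Lemma~\ref{lem:straight}). The theorem therefore contains the exclusion of abelian limits in \cite[Theorem~1.5]{CT26}, and extends it to convergent sequences of surfaces.

It remains to ask whether one can take $X_j=X$, that is, whether always $\LL_X(q)=\A_X(q)$. When $q$ has simple zeros, let $H_q$ be the anti-invariant part of the first rational homology of the double cover defined by $\sqrt q$. Each $c\in H_q$ has a period $Z_c(\psi)=\int_c\sqrt\psi$, defined for $\psi$ near $q$. Put
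\[
H_q^0=\{c\in H_q:Z_c(q)\in\R\}.
\]
A horizontal saddle connection defines a class in $H_q^0$, namely half of its closed lift.

\begin{theorem}\label{thm:fixed}\leavevmode
\begin{enumerate}
\item[(a)] For $X$ in a dense $G_\delta$ subset of $\Teich$, we have $\LL_X(q)=\A_X(q)$ for all $q$.
\item[(b)] For every $X$, we have $\LL_X(q)=\A_X(q)$ whenever $q$ has simple zeros and the periods of a basis of $H_q^0$ have independent differentials on $Q(X)$ at $q$.
\item[(c)] For almost every $X$, we have $\LL_X(q)\ne\A_X(q)$ whenever $q$ has simple zeros and its horizontal saddle connections span a subspace of $H_q$ of dimension greater than $3g-3$. For almost every $X$, such $q$ are dense in $Q(X)$.
\end{enumerate}
\end{theorem}

Thus the surfaces on which admissibility describes every fiber form a residual set of measure zero. The hypothesis of (b) holds if $\dim H_q^0\le1$, because no nonzero real class annihilates all the forms $\eta/\sqrt q$ with $\eta\in Q(X)$. For the same reason, the imaginary parts of the periods are local coordinates on $Q(X)$. Hence (b) applies outside countably many submanifolds of real codimension at least two, while nonuniqueness occurs in codimension one. We do not obtain a complete description of the fibers not covered by (a) or (b).

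\subsection{Related work}

The closest work is \cite{Dum17,CT26}. The realization criterion in \cite[Theorem~5.3]{CT26} requires an isomorphism with the oper bundle over an algebra of asymptotic functions. The conditions above involve only the tree. That harmonic maps can fold along a saddle connection was observed by Katzarkov--Noll--Pandit--Simpson \cite{KNPS15} and by Ott--Swoboda--Wentworth--Wolf \cite{OSWW20}. The latter exclude such folds when certain periods stay away from $\pi$.

Condition (A1) is an analogue for trees of the Nevanlinna--Sibuya condition on asymptotic values \cite{Sib75}. Our splitting of zeros is modeled on the grafted polygons of Gupta--Mj \cite{GM21}. Farb--Wolf also split zeros in order to study folds \cite{FW01}. Baba--Gupta \cite{BG15} and Baba \cite{Bab25} use grafting and almost conformal maps to control the conformal type of projective structures with given holonomy. The parity obstruction in Proposition~\ref{prop:develop} is the one found in \cite{GKM00}. Finally, our proof of Theorem~\ref{thm:range} uses a classical principle from the theory of entire functions: zeros must accumulate where the growth rate is not harmonic.

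Section~\ref{sec:prelim} collects the basic estimates. Section~\ref{sec:obstruction} proves that limits are admissible, and Section~\ref{sec:range} proves Theorem~\ref{thm:range}. Sections~\ref{sec:realization} and~\ref{sec:fixed} prove Theorems~\ref{thm:moving} and~\ref{thm:fixed}.

\section{Straight maps and the holonomy boundary}\label{sec:prelim}

\subsection{Straight maps and length functions}

The horizontal prongs at a zero of order $n$ bound $n+2$ open \emph{sectors}, each containing one vertical prong. A straight map $u:\tX\to T$ sends a transversal to a local geodesic, and hence to a geodesic. So adjacent sectors have different colors, and
\begin{equation}\label{eq:height}
\ell_T(\gamma)\le h_q(\gamma),\quad\text{with equality if $\gamma$ is $q$-transverse}.
\end{equation}
Transverse elements exist because periodic directions are dense \cite{Mas86}. In particular, $\ell_T\ne0$. The next lemma adapts arguments of \cite[Section~3]{DDW00}.

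\begin{lemma}\label{lem:straight}
Let $u:\tX\to T$ be an admissible $q$-straight map. Then $\Gamma$ preserves no end and no line of $T$. If $\ell_{T'}=\ell_T$, there is an equivariant isometric embedding $\iota:u(\tX)\to T'$. If moreover $u':\tX\to T'$ is $q'$-straight, then $q'=q$, and $u'=\iota\circ u$ provided that $q$ has a simple zero.
\end{lemma}

\begin{proof}
The image of a straight map lies in every nonempty closed invariant subtree. Indeed, the distance to that subtree attains a maximum on $X$. A positive maximum is impossible, since the vertical rays at any point are sent into at least two directions. With (A1), this excludes an invariant line.

Suppose that an end is fixed, and let $b$ be its Busemann function. Away from the zeros, $b\circ u$ is a convex function of $\im\zeta$ with slopes $\pm1$. Being continuous, it is subharmonic on $\tX$. Deck transformations change it by constants, so its Laplacian descends to a nonnegative measure on $X$ of total mass zero. Thus $b\circ u=-\im\int\omega$ for a holomorphic form $\omega$ on $X$ with $\omega^2=q$. All upward prongs then point toward the end, contrary to (A2).

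An irreducible minimal tree is determined by its length function \cite[Theorem~3.7]{CM87}. This gives $\iota$, and lets us regard $u$ and $u'$ as maps to the same tree. The function $d(u,u')$ is invariant, and it is subharmonic by convexity of the distance. Hence it is constant. On some open set it has the form $\pm\im\zeta\pm\im\zeta'+\text{const}$, so $q=q'$. If the constant distance is positive, then along each vertical prong exactly one of $u,u'$ moves toward the other. At a simple zero the same map does so along two prongs. These are consecutive and have the same color, which is impossible.
\end{proof}

\subsection{The asymptotic cone}

Fix $t_j\to\infty$ and a nonprincipal ultrafilter. Let $\TT$ be the ultralimit of $(\mathbb H^3,d/t_j,o)$, where $o=(0,1)$ in the upper half-space. It is a complete real tree. Whenever $\TT$ is in use, limits and estimates are taken along the ultrafilter, and we often omit $j$. \emph{Exponentially small} means $O(e^{-ct})$ for some $c>0$.

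A \emph{frame} is a sequence $M$ in $\SL_2(\C)$ with $\log\|M\|=O(t)$. It acts on $\TT$ and defines the line $\lambda_M(s)=[M\cdot(0,e^{ts})]$. We use the following elementary facts.
\begin{enumerate}
\item[(T1)] A sequence $\xi$ in $\PP^1$ defines an end of $\TT$, whose projection to $\lambda_M$ has parameter $\lim t^{-1}\log|M^{-1}\xi|\in[-\infty,\infty]$. Every direction contains such an end.
\item[(T2)] Two such ends lie in the same direction at $o$ if and only if their chordal distance is exponentially small.
\item[(T3)] Every parametrized segment is part of some $\lambda_M$. Two tripods with the same leg lengths differ by a frame.
\end{enumerate}
For the last assertion, move the center to $o$ and extend the legs to ends. By (T2), a matrix of norm $e^{o(t)}$ moves these ends to $0,1,\infty$.

If $\ell_{\rho_j}/t_j\to\ell\ne0$, then after conjugation every $\rho(\gamma)$ is a frame, and the action on $\TT$ has length function $\ell$ \cite{Bes88,Pau88}.

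\begin{lemma}\label{lem:frames}
Suppose that $\lambda_M=\lambda_N$ on $[s_0,s_1]$, where $s_0<s_1$, and write $M^{-1}N=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then
\[
\log|a|=o(t),\qquad |b|\le e^{ts_0+o(t)},\qquad |c|\le e^{-ts_1+o(t)}.
\]
Moreover, $M^{-1}N(w)=a^2w(1+E(w))$, where $E$ and $wE'$ are exponentially small while $t^{-1}\log|w|$ stays in a compact subset of $(s_0,s_1)$.
\end{lemma}

\begin{proof}
If $M^{-1}N$ moves $(0,e^{ts})$ by a distance $D$, then
\[
2\cosh D=|a|^2+|d|^2+|b|^2e^{-2ts}+|c|^2e^{2ts}.
\]
Here $D=o(t)$ for $s=s_0,s_1$. This bounds all four entries and shows that $ad-1=bc$ is exponentially small. The assertions follow.
\end{proof}

\subsection{The scalar equation}\label{sec:scalar}

We use Bers's simultaneous uniformization, so that $\tX\subset\C$ and the M\"obius action of $\Gamma$ depends holomorphically on $X$. The spaces $Q(X)$ form a holomorphic bundle $\Q\to\Teich$, and $\psi(z)$ is holomorphic in $(X,\psi,z)$. The structure with Schwarzian $t^2\psi/2$ has developing map $f=y_1/y_2$, where $y_1,y_2$ solve
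\begin{equation}\label{eq:ode}
y''+\tfrac14t^2\psi y=0.
\end{equation}
Normalize $\Phi=\left(\begin{smallmatrix}y_1'&y_1\\y_2'&y_2\end{smallmatrix}\right)$ to be the identity at a base point. The holonomy $\rho$ satisfies $\Phi(\gamma z)=\rho(\gamma)\Phi(z)B_\gamma(z)$, with $B_\gamma$ independent of $t$ and $\psi$. Gronwall's inequality for $(y'/t,y)$ gives
\begin{equation}\label{eq:gronwall}
\|\Phi(z)^{-1}\Phi(z')\|\le Cte^{Ct|z-z'|},\qquad \|\rho(\gamma)\|\le e^{C_\gamma t}
\end{equation}
for $t\ge1$, locally uniformly in $(X,\psi,z,z')$.

Let $K\subset\tX$ be a regular point or a compact transversal of $q$. For $(X',\psi)$ near $(X,q)$, let $\zeta_\psi$ be a natural coordinate near $K$ depending continuously on $\psi$. On a fixed neighborhood of $K$, equation \eqref{eq:ode} has solutions
\begin{equation}\label{eq:wkb}
y^\pm=(\zeta_\psi')^{-1/2}e^{\mp it\zeta_\psi/2}\bigl(1+O(1/t)\bigr),
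\end{equation}
uniformly in $\psi$. This is the Liouville--Green theorem \cite[Chapter~6, Theorem~11.1]{Olv74}. Its hypothesis holds because every nearby point is reached from either end of a slightly longer transversal along a path on which $\im\zeta_\psi$ is monotone. By Cauchy's estimates, the derivatives of the error terms are also $O(1/t)$.

Apply \eqref{eq:wkb} along one period of a closed transversal $\delta$, choosing the root so that $\im\int_\delta\sqrt\psi>0$. The deck transformation is a translation in $\zeta_\psi$, and we obtain
\begin{equation}\label{eq:trace}
\tr^2\rho(\delta)=\exp\Bigl(-it\int_\delta\sqrt\psi\Bigr)\bigl(1+O(1/t)\bigr).
\end{equation}
Recall that $\ell_\rho(\gamma)=\log^+|\tr^2\rho(\gamma)|+O(1)$. By \eqref{eq:gronwall} and \eqref{eq:trace}, normalized lengths are bounded, and every $\ell\in\Lambda_X(q)$ satisfies $\ell(\delta)=h_q(\delta)>0$. Hence $\Lambda_X(q)\to\LL_X(q)$ is bijective. A diagonal argument shows that $\Lambda_X(q)$ is closed.

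A \emph{$q$-sequence} is a sequence of projective structures $(X_j,t_j^2q_j/2)$ with $t_j\to\infty$ and $(X_j,q_j)\to(X,q)$. Its \emph{limit map} is $u(z)=[\Phi_j(z)o]\in\TT$. The following is a version of \cite[Theorem~A]{Dum17}.

\begin{proposition}\label{prop:limit}
The limit map is $q$-straight. Near each regular point there is a frame $M$ such that $u=\lambda_M\circ\im\zeta$ and $M^{-1}f=y^+/y^-$.
\end{proposition}

\begin{proof}
Continuity follows from \eqref{eq:gronwall}, and equivariance from the boundedness of $B_\gamma$. Choose $M$ so that $M^{-1}f=y^+/y^-$. By \eqref{eq:wkb},
\[
\Phi=M\operatorname{diag}(e^{-it\zeta_{q_j}/2},e^{it\zeta_{q_j}/2})P,\qquad \|P\|=O(t^{1/2}).
\]
Thus $M$ is a frame and $u=\lambda_M\circ\im\zeta$.
\end{proof}

\section{Admissibility of holonomy limits}\label{sec:obstruction}

Both admissibility conditions come from counting zeros of a solution.

\begin{lemma}\label{lem:residue}
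Let $u$ be the limit map of a $q$-sequence. Suppose that $q=\omega^2$ near a zero $p$, and that all upward prongs at $p$ have the same color. On a small circle $C$ about $p$, let $\omega_j$ be the square root of $q_j$ that converges to $\omega$. Then $\re\oint_C\omega_j>0$ along the ultrafilter.
\end{lemma}

\begin{proof}
Choose an end $\xi$ in the common direction of the upward prongs. No downward prong has this color, since it is consecutive to an upward one. Let $d\zeta=\omega$. If $C$ is small, then for every $x\in C$ the ray from $u(x)$ to $\xi$ starts in the direction of increasing $\im\zeta$. For the frame of Proposition~\ref{prop:limit} at $x$, fact (T1) gives $\lim t^{-1}\log|M^{-1}\xi|>\im\zeta(x)$.

Let $y$ be a nonzero solution vanishing exactly where $f=\xi$. Near $x$ it is a multiple of $y^--(M^{-1}\xi)^{-1}y^+$, and the second term is exponentially small relative to the first. Therefore
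\[
\frac{dy}{y}=\frac{it}{2}\,\omega_j-\frac{dq_j}{4q_j}+O(1/t)\quad\text{on }C.
\]
If $p$ has order $n$ and $y$ has $N\ge0$ zeros inside $C$, integration gives
\[
\frac{t}{4\pi}\oint_C\omega_j=N+\frac n4+O(1/t).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:admissible}
The limit map of every $q$-sequence is admissible.
\end{proposition}

\begin{proof}
If only two colors occur at a zero, they alternate and the order is even. Lemma~\ref{lem:residue} then applies to both $\omega$ and $-\omega$, which is absurd. If (A2) fails for $\omega$, the lemma applies at every zero. But the branch $\omega_j$ is a holomorphic one-form on the complement in $X_j$ of the small disks, so its integrals over the circles sum to zero.
\end{proof}

\section{Nonuniqueness at multiple zeros and saddle connections}\label{sec:range}

\subsection{Closed geodesics and pluriharmonic heights}

The height $h_\psi(\gamma)$ is continuous in $\psi$ \cite{HM79}. We determine where it is pluriharmonic.

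\begin{proposition}\label{prop:transverse}
For $\gamma\ne1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\gamma$ is $q$-transverse.
\item[(ii)] $\psi\mapsto h_\psi(\gamma)$ is pluriharmonic near $q$ in $Q(X)$.
\item[(iii)] The closed $q$-geodesics representing $\gamma$ contain no horizontal segment, and at each zero they pass from a sector to an adjacent one.
\end{enumerate}
\end{proposition}

\begin{proof}
Under (iii), push the geodesic off each zero so that it crosses the horizontal prong between the two sectors. This gives (i). A closed transversal $\delta$ persists for nearby $\psi$, and $h_\psi(\gamma)=\im\int_\delta\sqrt\psi$. Thus (i) implies (ii).

Assume (ii). If the segments of a closed $\psi$-geodesic have periods $v_e$, then $h_{e^{2i\theta}\psi}(\gamma)=\sum_e|\im(e^{i\theta}v_e)|$. This has a corner at $\theta=0$ if some $v_e$ is real. Hence, for all $\psi$ near $q$, the geodesics have no horizontal segment. A geodesic cannot enter and leave a zero through the same sector, since it would make an angle less than $\pi$. So (iii) holds for all nearby $\psi$ with simple zeros.

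Suppose that a $q$-axis of $\gamma$ passes between nonadjacent sectors at a zero $p$ of order $n$. Both angles there exceed $\pi$, so the axis is unique. Choose $\eta\in Q(X)$ vanishing at no zero of $q$, which is possible because $K_X^2$ has no base points. Put $\psi_a=q+a\eta$. For small $a\ne0$ its zeros are simple. The $n$ zeros near $p$ solve $q/\eta=-a$, so they are permuted cyclically as $a$ turns once around $0$.

Surround $p$ by a small $(n+2)$-gon $D$ with transversal sides and one vertex in each sector, such that the axis enters and leaves at two vertices $x,y$. These vertices are not adjacent. As $a\to0$, the $\psi_a$-axes converge to the $q$-axis, by Arzel\`a--Ascoli and uniqueness. The convergence is $C^1$ away from the zeros. Push a $\psi_a$-axis off its zeros and adjust it near $x$ and $y$. This gives a $\psi_a$-transversal $c_a$ from $x$ to $y$ inside $D$. It is embedded, since it projects injectively to $T_{\psi_a}$.

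We use the following count: \emph{a Jordan polygon with $k$ transversal sides and no cusps encloses at most $k-2$ zeros.} Indeed, its corners can be rounded to give a curve $c$ that is horizontal at no more than $k$ points. The loop $\psi(c)(c')^2$ then meets the positive real axis at most $k$ times, while its winding number is two plus the number of enclosed zeros.

The arc $c_a$ cuts $D$ into two polygons with at most $n+1$ sides each. So the set $S_a$ of zeros on its left is a nonempty proper subset of the $n$ zeros. This set does not depend on $c_a$. Indeed, two transversals from $x$ to $y$ project onto the same segment of $T_{\psi_a}$, so they pass through their common points in the same order. In general position they bound a chain of bigons, and these contain no zeros. A given transversal serves for all nearby $a$, so $S_a$ varies continuously. It is therefore invariant under an $n$-cycle, a contradiction.
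\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}

By Proposition~\ref{prop:limit} and \eqref{eq:height}, and because $\Lambda_X(q)$ is nonempty and closed, it suffices to realize each $r\in[0,h_q(\gamma))$ when $\gamma$ is not transverse. Let $U\subset Q(X)$ be a ball about $q$ on which $h_\psi(\gamma)>r$. We claim that, for all large $t$, the function
\[
G_t(\psi)=\tr\Hol_X(t^2\psi/2)(\gamma)-2\cosh(rt/2)
\]
has a zero in $U$.

Otherwise $v_t=2t^{-1}\log|G_t|$ is pluriharmonic on $U$ for a sequence $t\to\infty$. These functions are uniformly bounded above by \eqref{eq:gronwall}. The differentials $\psi$ with simple zeros and no horizontal saddle connection are dense in $U$. They have no closed horizontal leaves, so $\gamma$ is $\psi$-transverse by Proposition~\ref{prop:transverse}. For such $\psi$, formula \eqref{eq:trace} gives $v_t(\psi)\to h_\psi(\gamma)$. By Harnack's theorem, a subsequence of $v_t$ converges locally uniformly to a pluriharmonic function. By continuity this function is $h_\psi(\gamma)$, contradicting Proposition~\ref{prop:transverse}.

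At a zero of $G_t$, the translation length of $\gamma$ is exactly $rt$. Shrinking $U$ and passing to a subsequence gives $\ell\in\Lambda_X(q)$ with $\ell(\gamma)=r$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
In the first case every $\gamma\ne1$ is transverse. In the second case it suffices to find a nontransverse element of positive height, since there are at most $2^{\aleph_0}$ length functions. We follow \cite[Lemma~4.1]{CT26}.

Let $\sigma\subset\tX$ be a multiple zero or a horizontal saddle connection. Extend it to a geodesic line by two rays with nonhorizontal initial directions. If $\sigma$ is a zero, start them in nonadjacent sectors. Otherwise, let each make angles greater than $\pi$ with $\sigma$ on both sides. These are open conditions on the ideal endpoints of the rays. Pairs of fixed points of elements of $\Gamma$ are dense among pairs of ideal points, so we may assume that some $\gamma\ne1$ fixes both endpoints. The line bounds no flat strip, so it is the only line with these endpoints and is an axis of $\gamma$. It has positive height and violates Proposition~\ref{prop:transverse}(iii).
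\end{proof}

\begin{remark}\label{rem:hadamard}
Nonuniqueness for some differentials with simple zeros can be seen directly. Let $q$ have simple zeros, and let the geodesic of $\gamma$ contain two nonparallel segments. By \eqref{eq:gronwall} and \eqref{eq:trace}, the entire function $s\mapsto\tr\Hol_X(sq)(\gamma)$ has order $1/2$. By Hadamard's theorem it has infinitely many zeros. If their arguments accumulate at $\theta$, then $\gamma$ has length zero in a limit in the direction $e^{i\theta}q$. However, $h_{e^{i\theta}q}(\gamma)>0$.
\end{remark}

\section{Realization of admissible trees}\label{sec:realization}

In the first two subsections, $\rho_j:\Gamma\to\SL_2(\C)$ are representations acting on $\TT$ by frames, and $u:\tX\to\TT$ is an admissible $q$-straight map.

\subsection{Construction of developing maps}

\begin{proposition}\label{prop:develop}
If $q$ has simple zeros, there are $\rho_j$-equivariant orientation-preserving local diffeomorphisms $F_j:\tX\to\PP^1$ whose Beltrami coefficients tend uniformly to zero along the ultrafilter.
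\end{proposition}

\begin{proof}
A \emph{chart} on an open set without zeros is a pair $(\zeta,M)$ with $q=d\zeta^2$ and $u=\lambda_M\circ\im\zeta$. By (T3), every open Euclidean triangle or rectangle has a chart. Call a sequence $F$ of smooth maps to $\PP^1$ \emph{adapted} if locally, in a chart,
\begin{equation}\label{eq:adapted}
M^{-1}F=\exp\bigl(-it(\zeta+\kappa)\bigr),\qquad \kappa\to0\ \text{in }C^1.
\end{equation}
By Lemma~\ref{lem:frames}, this condition does not depend on the chart. A change of chart preserving $d\zeta$ alters $d\kappa$ by an exponentially small amount, while reversing $d\zeta$ reverses $d\kappa$. The function $\kappa$ is determined modulo $2\pi t^{-1}\Z$. On compact sets, adapted maps are local diffeomorphisms with Beltrami coefficients tending to zero.

Triangulate $X$ by small Euclidean triangles, with the zeros among the vertices. We construct $F$ near one lift of each cell and extend equivariantly. At each step the earlier neighborhoods may be shrunk.

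\emph{Vertices.} Near a regular vertex, use \eqref{eq:adapted} with $\kappa=0$. Near a zero, write $q=z\,dz^2$, and let $f$ be the normalized ratio of solutions of the Airy equation $y''+t^2zy/4=0$. Apart from equivariance, Proposition~\ref{prop:limit} is local and applies to this equation. Its limit map sends a small disk onto a tripod, as does $u$. By (T3), some frame $N$ carries the first map to the second. Put $F=Nf$. This map is holomorphic and locally injective on the disk, and adapted on the punctured disk.

\emph{Edges.} Take a chart on a thin rectangle along an edge $e$, joining the two vertex disks. The maps already defined give functions $\kappa_0,\kappa_1$ near its ends. Choose integers $k_e=o(t)$, and interpolate between $\kappa_0$ and $\kappa_1+2\pi k_e/t$ with fixed cutoff functions. The result is adapted.

\emph{Triangles.} In a chart on a triangle $\Delta$, put
\[
m(\Delta,d\zeta)=\frac t{2\pi}\oint d\kappa\in\Z,
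\]
integrating just inside $\partial\Delta$. Then $m=o(t)$ and $m(\Delta,-d\zeta)=-m(\Delta,d\zeta)$. If $m=0$, then $\kappa$ has a single-valued branch tending to zero, and a cutoff extends $F$ over $\Delta$.

Suppose that $\Delta$ and $\Delta'$ share the edge $e$, and continue $d\zeta$ across $e$. Changing $k_e$ transfers any chosen integer of size $o(t)$ from $m(\Delta,d\zeta)$ to $m(\Delta',d\zeta)$. Using a spanning tree of the dual graph, we arrange that $m=0$ except on one triangle $\Delta_0$, which we choose to have a zero as a vertex.

The remaining integer $m$ is even. To see this, extend $F$ over the other triangles as above, and extend $w=M^{-1}F$ smoothly over a disk in $\Delta_0$ as a map to $\C$. Then $\partial F$ is a section of the line bundle $K_X\otimes F^*T\PP^1$ on $X$. It has no zeros outside the disk, and by \eqref{eq:adapted} it has winding number $-m$ on the boundary. So the bundle has degree $-m$. This degree is even, because $\deg K_X$ is even and $T\PP^1=\mathcal O(1)^{2}$ equivariantly under $\SL_2(\C)$.

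Now transfer $m/2$ from $\Delta_0$ through the successive triangles around the simple zero, and back to $\Delta_0$. Along this circuit $d\zeta$ changes sign. The total change in $m(\Delta_0,d\zeta)$ is therefore $-m$, and the other triangles are unaffected. All obstructions now vanish.
\end{proof}

\subsection{Splitting multiple zeros}

Regard the vertical prongs at a zero as the colored vertices of a convex polygon. A triangulation of this polygon is \emph{proper} if each diagonal joins different colors. If the number of vertices is even, they are alternately upward and downward. We call a diagonal \emph{upward} or \emph{downward} if both its ends are.

\begin{lemma}\label{lem:polygon}
Let an $N$-gon carry at least three colors, with neighbors colored differently. Then it has a proper triangulation. If $N$ is even, the following also hold.
\begin{enumerate}
\item[(a)] If the upward vertices carry at least two colors, some proper triangulation has an upward diagonal. The same holds for downward vertices.
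\item[(b)] If $N\ge6$ and each class carries at least two colors, some proper triangulation has diagonals of both kinds, unless the coloring is $abcabc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex an \emph{ear} if its neighbors have different colors. If some color occurs only once, draw all diagonals from that vertex. Otherwise cut off an ear, which exists because there are three colors, and use induction.

For (a), cut off a downward ear. The remaining polygon has an odd number of vertices, so it still carries at least three colors.

For (b), each class contains at least two ears. Since $N>4$, there are nonadjacent ears $v,w$ in opposite classes. Cut off both. We are done unless the remaining vertices alternate between two colors, both different from the colors of $v$ and $w$. In that case $v+1$ and $w+1$ are also nonadjacent ears in opposite classes, and we cut these off instead. Three colors remain, unless $v$ and $w$ have the same color and each arc between them has exactly two interior vertices. This is the excluded coloring.
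\end{proof}

\begin{lemma}\label{lem:hexagon}
If $q=\omega^2$ has a single zero $p$, its coloring is not $abcabc$.
\end{lemma}

\begin{proof}
Let $\zeta=\int_p\omega$ on $\tX$. At a regular point, consider the frames $M$ for which $(\zeta,M)$ is a chart. By Lemma~\ref{lem:frames}, the upper-left entries of the transition matrices $M^{-1}N$ satisfy the cocycle identity up to factors tending to one. Identify $M$ and $N$ when this entry tends to one. The classes form a torsor under the abelian group $G$ of sequences $a$ with $\log|a|=o(t)$, modulo sequences tending to one. The group $\Gamma$ acts on the classes, by $\rho$ on the left and by the positive diagonal matrices that shift $\im\zeta$ on the right. We obtain a flat principal $G$-bundle on $X\setminus\{p\}$. Its holonomy around $p$ is trivial, since that loop is a product of commutators.

Suppose that the coloring is $abcabc$. By (T3), we may assume that $u$ maps a neighborhood of $p$ into the tripod with ends $\infty,0,1$. Let $e_1,e_2$ be the standard basis, and put $e_3=e_1+e_2$. Going once around $p$, charts along the successive horizontal prongs are given by the matrices
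\[
(e_1,e_2),\ (e_3,e_2),\ (e_3,-e_1),\ (e_2,-e_1),\ (e_2,-e_3),\ (-e_1,-e_3),\ (-e_1,-e_2).
\]
All have determinant one, and consecutive ones share a column. So all transitions are triangular and unipotent. The last matrix is the negative of the first, so the holonomy is $-1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:split}
There are surfaces $X_\eps\to X$, differentials $q_\eps\in Q(X_\eps)$ with simple zeros, and $q_\eps$-straight maps $\tX_\eps\to\TT$ for the same action on $\TT$.
\end{proposition}

\begin{proof}
Choose a proper triangulation at each zero and a weight $l_e>0$ for each diagonal $e$. If $q=\omega^2$, we require that, summing over all zeros,
\begin{equation}\label{eq:balance}
\sum_{e\ \mathrm{upward}}l_e=\sum_{e\ \mathrm{downward}}l_e.
\end{equation}
For this we only need diagonals of both kinds. If there is a single zero, use (A2) and Lemmas~\ref{lem:polygon}(b) and~\ref{lem:hexagon}. Otherwise, note that by (A1) at least one class carries two colors at each zero. With (A2), we find distinct zeros at which the upward and the downward class, respectively, carry two colors. Apply Lemma~\ref{lem:polygon}(a) at these zeros.

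Fix a zero $p$. The dual of its triangulation is a planar trivalent tree with infinite outer edges. Give the inner edge dual to $e$ the length $\eps l_e$. For each vertex $i$ of the polygon, attach a Euclidean upper half-plane along the boundary of the corresponding complementary region. The resulting flat plane $P_\eps$ has only cone angles $3\pi$. Put $L_i=\sum_{e\ni i}l_e$, and choose coordinates in which the inner edges occupy $[-\eps L_i/2,\eps L_i/2]$ on the boundary of the $i$th half-plane.

Let $\zeta_i$ be the natural coordinate on the $i$th sector at $p$, with $0<\arg\zeta_i<\pi$. Let $\chi$ be smooth and nonincreasing, equal to $1/2$ near $0$ and to $-1/2$ near $\pi$. The maps
\[
\Theta_\eps(\zeta_i)=\zeta_i+\eps L_i\chi(\arg\zeta_i)
\]
preserve each horizontal line and are increasing on it. They fit together to a diffeomorphism from the punctured cone at $p$ onto the complement of the compact inner tree in $P_\eps$. The form $d\zeta$ pulls back to $d\zeta_i+\eps\beta$, where $\beta=L_i\,d\chi$.

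Let $\Sigma\subset X$ be the zero set, and let $\mathcal E$ be the flat real line bundle on $X\setminus\Sigma$ with the monodromy of $\sqrt q$. Then $\beta$ is a closed $\mathcal E$-valued form near the punctures. The obstruction to extending it to a closed form on $X\setminus\Sigma$ lies in
\[
H^2_c(X\setminus\Sigma;\mathcal E)\cong H^0(X\setminus\Sigma;\mathcal E)^*.
\]
This group vanishes unless $q=\omega^2$. In that case the obstruction is the sum of the integrals of $\beta$ around the zeros. Up to sign, this is the sum of $L_i$ over upward vertices minus the sum over downward vertices, which vanishes by \eqref{eq:balance}. So $\beta$ extends.

For small $\eps$, the closed forms $\pm(d\zeta+\eps\beta)$ define a flat structure on $X\setminus\Sigma$. Fill in the inner trees by means of $\Theta_\eps$ to obtain $(X_\eps,q_\eps)$. Extend $u$ by the value $u(p)$ on the tree inserted at $p$. Since $\beta$ is real, the extension is straight away from these trees. It is straight across their edges because the triangulations are proper.

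Finally, $\Theta_\eps$ is a rescaled copy of $\Theta_1$, with Beltrami coefficient $O(\eps/|\zeta_i|)$. Replace $\Theta_1$ on the disk of flat radius one by a quasiconformal homeomorphism with the same boundary values, and rescale. This gives uniformly quasiconformal markings $X\to X_\eps$ whose Beltrami coefficients tend to zero almost everywhere. Hence $X_\eps\to X$ in $\Teich$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moving}}\label{sec:proofmoving}

Proposition~\ref{prop:admissible} shows that (ii) implies (i). Assume (i). Normalize $\ell$ to be the length function of the target of an admissible $q$-straight map, and choose $t_j$ with $\ell_{\rho_j}/t_j\to\ell$. We prove (ii) with these $t_j$.

By Lemma~\ref{lem:straight}, we may take the target to be $\TT$. Let $d_j$ be the infimum of the Teichm\"uller distances from $X$ to surfaces carrying a projective structure with holonomy $\pm\rho_j$. Apply Proposition~\ref{prop:develop} to the surface $X_\eps$ of Proposition~\ref{prop:split}. The maps $F_j$ are developing maps of projective structures whose conformal structures tend to $X_\eps$. Letting $\eps\to0$, we find that the ultralimit of $d_j$ is zero. The ultrafilter was arbitrary, so $d_j\to0$.

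We thus have structures $(X_j,\varphi_j)$ with holonomy $\pm\rho_j$ and $X_j\to X$. Since $\rho_j$ diverges, $\|\varphi_j\|_1\to\infty$. Along any subsequence on which $\varphi_j/\|\varphi_j\|_1$ converges, \eqref{eq:gronwall} and \eqref{eq:trace} show that $\|\varphi_j\|_1$ is comparable to $t_j^2$. Every accumulation point $q'$ of $2\varphi_j/t_j^2$ then gives a $q'$-straight map to a tree with length function $\ell$. By Lemma~\ref{lem:straight}, $q'=q$.\qed

\section{Realization on a fixed surface}\label{sec:fixed}

At a differential with simple zeros, the periods of a basis of $H_q$ are local holomorphic coordinates on $\Q$ \cite{HM79,Vee90}. We also use the following consequence of the inverse function theorem.

\begin{lemma}\label{lem:solve}
Let $Z$ be a holomorphic submersion to $\C^r$ near a point $x$, with $Z(x)\in\R^r$. If holomorphic maps $G_t$ converge uniformly to $Z$ as $t\to\infty$, there are points $x_t\to x$ with $tG_t(x_t)\in2\pi\Z^r$.
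\end{lemma}

\begin{proof}
For large $t$, the image under $G_t$ of a given neighborhood of $x$ contains a fixed ball about $Z(x)$. This ball eventually meets $2\pi t^{-1}\Z^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}(a)}

Let $(U_n)$ be a countable basis for the topology of $\X\cup\partial\X$. The sets
\[
O_n=\{X\in\Teich:\Hol_X(Q(X))\cap U_n\ne\emptyset\}
\]
are open, so their boundaries are closed and nowhere dense. Let $X$ lie on none of these boundaries, and let $[\ell]\in\A_X(q)$. If $[\ell]\in U_n$, Theorem~\ref{thm:moving} gives $X\in\overline{O_n}$, and hence $X\in O_n$. Thus $[\ell]$ is an accumulation point of $\Hol_X(Q(X))$, and it lies in some $\LL_X(q')$. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:straight}, $q'$ is a positive multiple of $q$.\qed

\subsection{Proof of Theorem~\ref{thm:fixed}(b)}

We first show that traces are asymptotically Laurent polynomials in exponentiated periods. We write $x^c$ for the basis elements of the group algebra $\C[H_q]$.

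\begin{proposition}\label{prop:laurent}
Let $q$ have simple zeros. For $(X',\psi)$ near $(X,q)$ and large $t$, there are holomorphic functions $W_c=tZ_c(\psi)+O(1/t)$ of the structure $(X',t^2\psi/2)$, linear in $c\in H_q$, with the following property. For each $\gamma\in\Gamma$ there is $P_\gamma\in\C[H_q]$ such that, along every $q$-sequence,
\[
\tr^2\rho(\gamma)=P_\gamma(x)+o(1),\qquad\text{where }x^c=e^{-iW_c}.
\]
\end{proposition}

\begin{proof}
On the double cover, choose a minimal nonhorizontal direction and a horizontal segment without zeros. The first-return trajectories, closed up along the segment, span homology. Each of these loops can be perturbed to a closed transversal. So there are closed transversals $\delta_1,\dots,\delta_d$ on $X$, with $d=6g-6$, whose classes form a basis of $H_q$. Using \eqref{eq:trace}, define $W_{\delta_i}$ by $\tr^2\rho(\delta_i)=e^{-iW_{\delta_i}}$, and extend linearly.

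By Cauchy's estimates, $W=(W_{\delta_i})$ is $C^1$-close to the period coordinates $tZ$. It therefore identifies an open subset of $\Q$ with a convex set $\Omega=\{sw:s>s_0,\ w\in B\}$, where $B$ is a ball about $Z(q)$. Each $\tr^2\rho(\gamma)$ becomes a holomorphic function $\tau_\gamma$ on $\Omega$, with $|\tau_\gamma(w)|\le e^{C_\gamma|w|}$.

These functions are periodic. Take a $q$-sequence whose normalized lengths converge, with holonomies $\rho_j$ and limit map $u$. For small $b\in\R^d$, the differential $q^b$ with periods $Z(q)+b$ is obtained by adding to $d\zeta$ a closed real form that vanishes near the zeros. So $u$ is also $q^b$-straight. By Section~\ref{sec:proofmoving}, some $q^b$-sequence has the same $t_j$ and holonomies $\pm\rho_j$. The coordinates $W$ of the two sequences differ by vectors $v_j=t_j(b+o(1))\in2\pi\Z^d$.

Holonomy is a local homeomorphism on $\Q$ \cite{Hej75}, and it determines $W$ modulo $2\pi\Z^d$. Hence $\tau_\gamma(w+v_j)=\tau_\gamma(w)$ on an open set, and so on the convex set $\Omega\cap(\Omega-v_j)$. Let $b$ run through a basis and fix a large $j$. We obtain $d$ independent periods in $2\pi\Z^d$, spanning a parallelepiped $\Pi$.

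On the convex set of $w$ with $w+\Pi\subset\Omega$, we therefore have a Fourier expansion $\tau_\gamma=\sum_ca_cx^c$ over a lattice in $H_q$, and $|a_cx^c|\le\max_{w+\Pi}|\tau_\gamma|$. If $w=t(Z(q)+o(1))$, apply this bound at $w+i\eps tc/|c|$ for a small fixed $\eps>0$. At $w$ it gives $|a_cx^c|\le e^{Ct-\eps t|c|}$. The terms with $|c|>2C/\eps$ thus contribute $o(1)$, and the remaining terms form $P_\gamma$.
\end{proof}

Now let $[\ell]\in\A_X(q)$. By Theorem~\ref{thm:moving}, we may take $\ell$ to be the limit of the normalized lengths of a $q$-sequence on varying surfaces. Along this sequence, the ultralimit
\[
\|P\|=\lim|P(x)|^{1/t}
\]
is a multiplicative non-Archimedean seminorm on $\C[H_q]$. It satisfies $\|x^c\|=e^{\im Z_c(q)}$ and $\ell(\gamma)=\log^+\|P_\gamma\|$.

Write $H_q=H_q^0\oplus H'$. Distinct monomials in $\C[H']$ have distinct norms. So the restriction of $\|\cdot\|$ to $\C[H']$ is a norm, and it is the same for all $q$-sequences. Its completion $k$ is a complete valued field with residue field $\C$ and nontrivial divisible value group. Hence $k$ is algebraically closed.

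Fix $\eps>0$ and finitely many elements $\gamma$. Choose a basis $c_1,\dots,c_r$ of $H_q^0$ such that their $P_\gamma$ are Laurent polynomials in $x_i=x^{c_i}$ over $\C[H']$. Our seminorm defines a point of the Berkovich spectrum of the affinoid $\{\|x_1\|=\dots=\|x_r\|=1\}$ over $k$. The $k$-points are dense in this spectrum \cite[Proposition~2.1.15]{Ber90}. Thus there is $s\in k^r$ with $\|s_i\|=1$ and
\[
\bigl|\log^+\|P_\gamma(s)\|-\ell(\gamma)\bigr|<\eps
\]
for the chosen $\gamma$. By density, we may take $s_i\in\C[H']$. Then $s_i$ is a nonzero constant plus monomials of norm less than one.

For $\psi\in Q(X)$ near $q$ and large $t$, the function $s_i(x)$ therefore has a bounded holomorphic logarithm, and $t^{-1}(W_{c_i}-i\log s_i(x))\to Z_{c_i}$ uniformly. By hypothesis, Lemma~\ref{lem:solve} applies on $Q(X)$. It gives a $q$-sequence on the fixed surface $X$ along which $x_i=s_i(x)$ exactly. The normalized length of each chosen $\gamma$ then tends to $\log^+\|P_\gamma(s)\|$. Since $\Lambda_X(q)$ is closed, it contains $\ell$.\qed

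\subsection{Proof of Theorem~\ref{thm:fixed}(c)}

Let $q$ have simple zeros, and let $\sigma\subset\tX$ be a horizontal saddle connection. Together with the other horizontal prongs at its ends, it divides a small neighborhood into four regions. Choose points $z_1,\dots,z_4$ in them, in cyclic order, with $z_2$ and $z_4$ in the regions bordering $\sigma$. A straight map $u$ sends the regions into four directions at $u(\sigma)$. Only the first and third can coincide, since all other pairs of regions are joined by transversals. If they do coincide, we say that $u$ \emph{folds} $\sigma$.

\begin{lemma}\label{lem:quantization}
On a neighborhood $V$ of $(X,q)$ in $\Q$, there are holomorphic functions $G_t\to Z_\sigma$ with the following property. Suppose that $\sigma$ is horizontal for $(X',q')\in V$. Then the limit map of a $q'$-sequence $(X_j,t_j^2q_j/2)$ folds $\sigma$ if and only if the distance from $t_jG_{t_j}(X_j,q_j)$ to $2\pi\Z$ is exponentially small.
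\end{lemma}

\begin{proof}
Put $E_{ab}=y_1(z_a)y_2(z_b)-y_2(z_a)y_1(z_b)$, and consider the cross-ratio of the points $f(z_a)$:
\[
R=\frac{E_{12}E_{34}}{E_{23}E_{41}},\qquad R-1=\frac{E_{13}E_{24}}{E_{23}E_{41}}.
\]
Join consecutive points by transversals forming a loop around $\sigma$. On each, choose the root $\sqrt\psi$ whose integral has positive imaginary part. By \eqref{eq:wkb},
\[
E_{a,a+1}=\frac{\psi(z_a)^{-1/4}\psi(z_{a+1})^{-1/4}}{it}\exp\Bigl(-\frac{it}2\int_{z_a}^{z_{a+1}}\sqrt\psi\Bigr)\bigl(1+O(1/t)\bigr).
\]
The roots on consecutive arcs are opposite, so the alternating sum of the integrals is $\pm2Z_\sigma$. Thus $R=\nu e^{\pm itZ_\sigma}(1+O(1/t))$ for a constant $\nu$ with $\nu^4=1$. We may therefore write $R=e^{\pm itG_t}$ with $G_t\to Z_\sigma$ uniformly.

By Proposition~\ref{prop:limit} and (T1), the ray from $u(z_a)$ to the end $f(z_a)$ leaves the local line $\lambda_M$ immediately. The segment from $u(z_a)$ to $u(\sigma)$ starts along that line. So this end lies in the same direction at $u(\sigma)$ as $u(z_a)$. Move $u(\sigma)$ to $o$, and write $|R-1|$ as a ratio of chordal distances. By (T2), it is exponentially small exactly when the first and third directions coincide.
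\end{proof}

Put $n=3g-2$, and suppose that $\sigma_1,\dots,\sigma_n$ are horizontal saddle connections with independent classes. Lemma~\ref{lem:quantization} gives maps $G_t:V\to\C^n$ converging to the submersion $(Z_{\sigma_1},\dots,Z_{\sigma_n})$. Shrink $V$ to a relatively compact ball in period coordinates. For large $t$, the map $G_t$ and $3g-4$ further periods then form uniformly bi-Lipschitz coordinates on $V$.

For large integers $t$, put $\eps_t=e^{-\sqrt t}$, and let $N_t\subset\Teich$ be the projection of
\[
\bigl\{v\in V:\operatorname{dist}\bigl(G_t(v),2\pi t^{-1}\Z^n\bigr)<\eps_t\bigr\}.
\]
This set is covered by $O(t^n\eps_t^{-(6g-8)})$ balls of radius $\eps_t$. Since $\Teich$ has real dimension $6g-6$, the measure of $N_t$ is $O(t^n\eps_t^2)$, which is summable. By the Borel--Cantelli lemma, almost every $X$ lies in only finitely many $N_t$. Countably many choices of $V$ and of the saddle connections account for all configurations. We discard the union of the resulting null sets.

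Let $X$ be a remaining surface, and let $q$ be as in (c). Lemma~\ref{lem:solve}, applied on $\Q$, gives a $q$-sequence on varying surfaces with $tG_t\in2\pi\Z^n$. Its limit map folds every $\sigma_i$ and defines a point $[\ell]\in\A_X(q)$. Suppose that $[\ell]\in\LL_X(q)$, and take a $q$-sequence on $X$ converging to it. By rounding $t_j$ and rescaling $q_j$, we may assume that the $t_j$ are integers. By Lemma~\ref{lem:straight}, its limit map also folds every $\sigma_i$. Lemma~\ref{lem:quantization} then puts $X$ in infinitely many $N_t$, a contradiction.

It remains to prove density. Jenkins--Strebel differentials with one cylinder are dense in every $Q(X)$ \cite{Mas79}. Scale such a differential so that its cylinder has height one. The periods of its saddle connections then have integer imaginary parts. In a stratum of complex dimension $m$, these differentials therefore lie in countably many submanifolds of real dimension $m$. Strata with a multiple zero have $m<6g-6$, so the projections of these submanifolds to $\Teich$ are null. Hence, for almost every $X$, all one-cylinder differentials have simple zeros. For such a differential, the horizontal saddle connections and one saddle connection crossing the cylinder cut $X$ into a disk, so together they span $H_q$. The horizontal ones span a subspace of dimension at least $6g-7>3g-3$.\qed

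\end{document}
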